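\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the Lee--Yang property of the parafermionic free energy of an integrable Heisenberg model with impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study, at complex coupling, the $Z(2s)$ thermodynamic Bethe ansatz for a spin-$s'$ impurity in the integrable spin-$s$ chain in a magnetic field. Let $r$ be the ratio of the mass gap to the temperature. For all $s\ge 3/2$ and $s'<s$ we prove that the impurity free energy is analytic in the whole half-plane $\re r^{2s/(s+1)}>0$ and obeys a dispersion relation with a positive measure. The bulk scaling function obeys a similar relation. Its ultraviolet coefficients therefore alternate in sign to all orders, the radius of convergence is set by a singularity at imaginary coupling, and the Pad\'e approximants converge at every temperature, with two-sided bounds.
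\end{abstract}

\section{Introduction}

A small magnetic field gives a mass to the $Z(2s)$ parafermions of the integrable spin-$s$ Heisenberg chain \cite{TV}. Martins \cite{MA} found how these particles scatter off an overscreened impurity of spin $s'<s$, and computed the impurity free energy by the thermodynamic Bethe ansatz (TBA). At small $r$ he obtained
\begin{equation}
f_I(r)=\varepsilon_I\,r-\ln g+b(s,s')\,r^{y}+\cdots ,\qquad y=\frac{2s}{s+1}. \label{old}
\end{equation}
The constants $\varepsilon_I$ and $g$ were found analytically, and $y$ and $b(s,s')$ numerically.

Much more is now known about such expansions. The periodicity of the Y-system explains the exponent \cite{ZA2}. Low orders follow from conformal perturbation theory, for the bulk \cite{ZA,KM} and for T-functions, of which $f_I$ is an example \cite{HIS}. The massive ODE/IM correspondence \cite{LZ} has recently given sixty bulk coefficients of the scaling Lee--Yang model, whose TBA is that of $s=3/2$ \cite{TA}. Existence and uniqueness of the solution at real $r$ are proved in \cite{HR}. The singularities at complex $r$, however, have to our knowledge been located only numerically in the interacting models \cite{YZ,DT,DT2,TA}. For $s=3/2$ the nearest one is found on the ray $\arg r=5\pi/12$. These singularities decide whether the ultraviolet series can be used at low temperature.

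The purpose of this paper is to prove that there are none in the sector
\[
|\arg r|<\frac{\pi(s+1)}{4s},
\]
for every $s\ge3/2$ and every $s'<s$. In the coupling $\lambda=r^y$ this sector is the right half-plane, as in the theorem of Lee and Yang \cite{LY}. We replace (\ref{old}) by a formula valid for all $r$,
\[
f_I(r)=\varepsilon_I\,r-\ln g-\int_0^\infty\frac{r^{2y}}{t+r^{2y}}\,d\nu(t),\qquad \nu\ge0 .
\]
For the bulk scaling function we prove a similar formula, with a gap in the support of the measure, and we show that the sector cannot be enlarged. The bulk series is thus a Stieltjes series, as is that of the quartic oscillator \cite{LMSW}. Our starting point is the TBA of \cite{MA}; we do not rederive it from the spin chain.

The proof combines several known tools: the light-cone lattice \cite{DV}, the fusion hierarchy \cite{KNS}, the iteration of Voros with barriers in the manner of Avila \cite{VO,AV}, and the comparison of moduli by which Dorey, Dunning and Tateo \cite{DDT} and Shin \cite{SH} proved reality of spectra. Eremenko \cite{ER} joined the last two at the conformal point, with real roots. The new observation is that the iteration is a holomorphic map on polynomials whose zeros lie in a half-plane, and that fusion preserves this structure.

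This paper is organized as follows. In sect.~2 we recall the TBA and locate the zeros of a lattice regularization at complex coupling. In sect.~3 we state the main theorem and prove it by taking the continuum limit. Sect.~4 contains some comments. Appendices A and B supply the estimates that are uniform in the lattice size.

\section{The parafermionic thermodynamics and its Bethe roots}

We put $N=2s\ge3$, $a=2s'\in\{1,\dots,N-1\}$ and
\begin{gather*}
y=\frac{2N}{N+2}>1,\qquad \eta=2\alpha=\frac{2\pi}{N+2}<\frac\pi2,\\
m_a=\frac{\sin(\pi a/N)}{\sin(\pi/N)},\qquad
\varepsilon_a=\frac{m_a}{2\cos(\pi/N)},\qquad
g_a=\frac{\sin (a+1)\alpha}{\sin\alpha}.
\end{gather*}
Let $I$ be the incidence matrix of $A_{N-1}$, so that $Im=2\cos(\pi/N)\,m$. Let $\sigma(\theta)=N/(4\pi\cosh\frac{N\theta}2)$, whose integral is $1/2$. Our convolutions carry no factor $2\pi$. The impurity kernels of \cite{MA} are the entries of the nonnegative matrix $G=\sum_{k\ge0}I^k\sigma^{*(k+1)}$. By Fourier transformation,
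\[
G_{ab}(\theta)=\frac1{2\pi}\sum_k\frac{\sin(\pi k/N)}{\cosh\theta-\cos(\pi k/N)},
\]
where $k=|a-b|+1,\ |a-b|+3,\dots,a+b-1$. Hence $e^{|\theta|}G_{ab}$ is bounded and
\begin{equation}
\lim_{|\theta|\to\infty}e^{|\theta|}G_{ab}(\theta)=\frac{\sin(\pi/N)}{\pi}\,m_am_b. \label{tail}
\end{equation}
The TBA equations read
\begin{equation}
\chi=G*\mathcal L,\qquad \mathcal L_a=\ln(1+e^{-\epsilon_a}),\qquad \epsilon_a=V_a+(I\chi)_a, \label{tba}
\end{equation}
with $V_a=m_ar\cosh\theta$. The impurity free energy in units of the temperature and the bulk scaling function are
\[
f_a(r)=-\chi_a(0),\qquad c(r)=\frac{3r}{\pi^2}\sum_am_a\int\cosh\theta\,\mathcal L_a(\theta)\,d\theta .
\]
Here $f_a$, $\varepsilon_a$, $g_a$ are the quantities $f_I$, $\varepsilon_I$, $g$ of (\ref{old}).

We shall also need (\ref{tba}) for general sources with values in $[0,\infty]$. For bounded $\chi$ it is equivalent to $\chi_a=\sigma*\ln(e^{(I\chi)_a}+e^{-V_a})$. The right side is a contraction, with constant $\cos(\pi/N)$, in the norm $\max_a\sup|\chi_a|/m_a$. So there is exactly one bounded solution (cf.\ \cite{HR}). It is nonnegative, and it is even if $V$ is even. For two sources we have $|\chi-\chi'|\le\sigma*(I|\chi-\chi'|+|e^{-V}-e^{-V'}|)$ componentwise. Iterating gives
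\begin{equation}
|\chi-\chi'|\le G*|e^{-V}-e^{-V'}|. \label{stab}
\end{equation}

We now introduce the lattice. Let $L=2n$ and $\Lambda=(\kappa L)^y$, where $\kappa>0$ is fixed in (\ref{kappa}) below. Write $F^{[k]}(u)=F(e^{ik\eta}u)$. For a complex parameter $q$, which will become $r^{2y}$, and a monic polynomial $P(u)$ of degree $L$, define
\begin{gather}
p(u)=(u+\Lambda)^L(u+q/\Lambda)^L,\notag\\
R_P=e^{i\alpha}p^{[-1]}P^{[2]}+e^{-i\alpha}p^{[1]}P^{[-2]}. \label{R}
\end{gather}
The polynomial $R_P$ has degree $3L$ and leading coefficient $2\cos\alpha$. The condition that $P$ divide $R_P$ is Baxter's equation for a twisted, staggered six-vertex model.

By a half-plane we mean an open one whose boundary passes through $0$. For $q\in\Omega_0=\C\setminus(-\infty,0]$ we let
\[
S(q)=\{x+x'q:\ x,x'\ge0\}\setminus\{0\}.
\]
This sector is the intersection of the half-planes containing $1$ and $q$. It is closed under addition and under $z\mapsto q/z$.

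\begin{lemma}\label{half}
Let $H$ be a half-plane and $U_\pm(u)=\prod_j(e^{\pm i\delta_j}u-z_j)$, with $\sum_j\delta_j=0$. Suppose that for each $j$ either $z_j\in H$ and $0\le\delta_j\le\pi$, or $z_j\in-H$ and $-\pi\le\delta_j\le0$. Suppose also that $\sin\delta_j\ne0$ for some $j$. If $\omega$ is real and $\cos\omega\neq0$, then $e^{i\omega}U_++e^{-i\omega}U_-$ has no zero on $\partial H$, and its number of zeros in $H$ is the number of $z_j$ in $H$.
\end{lemma}

\begin{proof}
After a rotation, $H$ is the right half-plane. For $u=ix$ with $x$ real,
\[
|e^{i\delta}u-z|^2-|e^{-i\delta}u-z|^2=4x\sin\delta\,\re z .
\]
The factors with $\sin\delta_j=0$ are equal and nonzero. All the others favour $U_+$ if $x>0$ and $U_-$ if $x<0$. So $|U_+|\ne|U_-|$ for $x\neq0$. At $u=0$ the polynomial equals $2\cos\omega\prod(-z_j)\ne0$. Now scale all the $\delta_j$ down to zero. The leading coefficient stays equal to $2\cos\omega$, no zero crosses $\partial H$, and we arrive at $2\cos\omega\prod(u-z_j)$.
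\end{proof}

Suppose that $q\in\Omega_0$ and that the zeros of $P$ lie in $S(q)$. Lemma~\ref{half} applies to $R_P$ for every half-plane containing $S(q)$. So $R_P$ has $L$ zeros in $S(q)$ and $2L$ zeros in $-S(q)$. Let $\widehat P$ be the monic factor carrying the former. The two groups of zeros are separated, so $\widehat P$ is holomorphic in $q$ whenever $P$ is.

Appendix A provides constants $q_0,w_0>0$ that depend only on $N$. We put $\Omega=\C\setminus(-\infty,-q_0]$. We denote by $\mathcal P$ the class of functions that are holomorphic on $\Omega$, real on $(-q_0,\infty)$, and have nonnegative imaginary part for $\im q>0$.

\begin{proposition}\label{roots}
For each even $L$ there is a monic polynomial $P$ of degree $L$, holomorphic in $q\in\Omega$, which divides $R_P$. For $q\in\Omega_0$ its zeros lie in $S(q)$. For $-q_0<q<0$ every zero $u$ of $R_P/P$ is real and satisfies $u+q/u<w_0$.
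\end{proposition}

\begin{proof}
Start from $P_0=\prod_{j=1}^n(u-x_j)(u-q/x_j)$, with the positive numbers $x_j$ of appendix A, and put $P_{k+1}=\widehat{P_k}$. The $P_k$ are holomorphic on $\Omega_0$, with zeros $z_j\in S(q)$. Appendix A shows that for $q>0$
\begin{equation}
P_k=\prod_{j=1}^n(u-A_j)(u-q/B_j), \label{AB}
\end{equation}
where $A_j,B_j$ continue to positive real-analytic functions on $(-q_0,\infty)$. It also shows that they converge as $k\to\infty$ when $-q_0<q\le0$.

Hence $P_k$ is holomorphic on $\Omega$, and the functions $\sum z_j$ and $\sum q/z_j$ belong to $\mathcal P$. By Lemma~\ref{pick} of appendix B they are locally bounded, uniformly in $k$. By Lemma~\ref{bound} so are the coefficients of $P_k$. Vitali's theorem gives a holomorphic limit $P$, and $P$ divides $R_P$ because $P_{k+1}$ divides $R_{P_k}$.

For $q\in\Omega_0$ the numbers $q/z_j$ lie in a sector of opening less than $\pi$ and have a bounded sum. So no $z_j$ tends to $0$, and the zeros of $P$ lie in $S(q)$. The last assertion is proved in appendix A.
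\end{proof}

The next step is fusion. Put $Q=u^{1/4}P$, on the Riemann surface of $\ln u$, and define
\begin{equation}
\tau=\frac{p}{Q^{[1]}Q^{[-1]}},\qquad
t_a=Q^{[a+1]}Q^{[-a-1]}\sum_{j=0}^a\tau^{[2j-a]},\qquad 0\le a\le N. \label{ta}
\end{equation}
Then $t_0=p$ and $t_1=R_P/P$. Direct substitution gives
\begin{align}
t_a^{[1]}t_a^{[-1]}&=p^{[a+1]}p^{[-a-1]}+t_{a-1}t_{a+1},\label{Tsys}\\
t_1^{[a]}t_a^{[-1]}&=p^{[a-1]}t_{a+1}+p^{[a+1]}t_{a-1}^{[-2]},\label{rec}\\
t_aQ^{[\pm(a-1)]}&=p^{[\pm a]}Q^{[\mp(a+1)]}+t_{a-1}^{[\mp1]}Q^{[\pm(a+1)]}.\label{lin}
\end{align}

\begin{proposition}\label{fus}
Each $t_a$ is a polynomial of degree $2L$ with leading coefficient $g_a$, holomorphic in $q\in\Omega$, and $t_a=t_{N-a}$. For $q\in\Omega_0$ all its zeros lie in $-S(q)$.
\end{proposition}

\begin{proof}
First take $q>0$. The zeros of $P$ are then positive, so $Q^{[k]}$ and $Q^{[k+2]}$ have no common zero. At a zero of $Q^{[k]}$ the combination
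\[
\tau^{[k-1]}+\tau^{[k+1]}=t_1^{[k]}\big/\big(Q^{[k+2]}Q^{[k-2]}\big)
\]
is regular. The poles in (\ref{ta}) therefore cancel in pairs, apart from those at the two ends of the sum, which the prefactor removes. So the rational function $t_a$ is a polynomial. Since $\tau\sim u^{-1/2}$ at infinity, its leading term is $u^{2L}\sum_je^{-i(2j-a)\alpha}=g_au^{2L}$.

The shift $[2N+4]$ is a rotation by $4\pi$. It fixes $\tau$ and changes the sign of $Q$. The sum $\Sigma=\sum_{j=0}^{N+1}\tau^{[2j]}$ is thus cyclic, and all its poles cancel. The function $u^{1/2}\Sigma$ is rational and bounded at $0$ and $\infty$, hence constant. Since $\Sigma^{[2]}=\Sigma$ and $e^{-i\eta}\ne1$, we get $\Sigma=0$. The sum in (\ref{ta}) is therefore minus the sum of the complementary $N+1-a$ terms. This gives $t_a=t_{N-a}^{[N+2]}=t_{N-a}$.

These facts extend to all $q\in\Omega$. Indeed, $t_a$ is a quotient of polynomials that are holomorphic in $q$, the denominator has a constant leading coefficient, and the remainder vanishes for $q>0$.

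It remains to locate the zeros, and we may assume $a\le N/2$. We use induction on $a$; the case $a=0$ is clear. The two equations (\ref{lin}) imply
\begin{multline}
t_a\left(p^{[-a]}Q^{[a+1]}Q^{[a-1]}-p^{[a]}Q^{[-a-1]}Q^{[1-a]}\right)\\
=p^{[-a]}t_{a-1}^{[-1]}\big(Q^{[a+1]}\big)^2-p^{[a]}t_{a-1}^{[1]}\big(Q^{[-a-1]}\big)^2. \label{key}
\end{multline}
Let $H\supset S(q)$ be a half-plane, and cancel the common factor $u^{1/2}$. Because $(a+1)\eta\le\pi$, both the bracket and the right side are constant multiples of polynomials covered by Lemma~\ref{half}. The angles $\omega$ are $a\alpha-\pi/2$ and $(a+1)\alpha-\pi/2$ respectively. Each of the two polynomials has exactly $2L$ zeros in $H$ and none on $\partial H$. Their quotient $t_a$ therefore has all its zeros in $-H$. Intersecting over $H$ completes the proof.
\end{proof}

\section{The impurity finite size properties at complex coupling}

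We can now state our result. We recall that $\Omega=\C\setminus(-\infty,-q_0]$ with $q_0>0$.

\begin{theorem}\label{main}
Let $N\ge3$ and $1\le a\le N-1$.

{\rm(i)} There is a holomorphic function $Z_a(w,q)$ on $\C\times\Omega$, with $Z_a(0,0)=g_a$, such that for $r>0$ and real $\theta$
\begin{equation}
\ln Z_a\big(2r^y\cosh y\theta,\ r^{2y}\big)=\varepsilon_ar\cosh\theta+\chi_a(\theta). \label{Z}
\end{equation}
For $q\in\Omega_0$ its zeros in $w$ lie in the closure of $-S(q)$. Moreover $\im\ln Z_a\ge0$ whenever $\im w>0$ and $\im q>0$.

{\rm(ii)} As a function of $\lambda=r^y$, the impurity partition function $e^{\varepsilon_ar-f_a(r)}$ is holomorphic off the two rays $\pm i[\sqrt{q_0},\infty)$, and it has no zeros for $\re\lambda>0$. There is a positive measure $\nu_a$ such that, for $|\arg r|<\pi/2y$,
\begin{equation}
f_a(r)=\varepsilon_ar-\ln g_a-\int_{(0,\infty)}\frac{r^{2y}}{t+r^{2y}}\,d\nu_a(t). \label{imp}
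\end{equation}
For small $r$ the last term is a convergent series $\sum_{k\ge1}b_kr^{ky}$. Its first coefficient is $b_1=-\beta\,(g_a^2-1)$, where $\beta>0$ depends only on $N$.

{\rm(iii)} There are a number $q_*\in[q_0,\infty)$ and a positive measure $\mu$, whose support is infinite and has minimum $q_*$, such that
\begin{equation}
c(r)+\frac{3r^2}{2\pi\sin(2\pi/N)}=\tilde c(r^{2y}),\qquad
\tilde c(q)=c(0)+\int_{[q_*,\infty)}\frac{q}{t+q}\,d\mu(t). \label{bulk}
\end{equation}
Thus $c(r)$ is analytic for $|\arg r|<\pi/2y$. It is singular at the boundary points $r=q_*^{1/2y}e^{\pm i\pi/2y}$.
\end{theorem}

\subsection*{The continuum limit at real coupling}

Put $v=q/u$ and
\[
T_a=(\Lambda u)^{-L}t_a,\qquad \phi=T_0=T_N=(1+u/\Lambda)^L(1+v/\Lambda)^L .
\]
Eqs.~(\ref{Tsys}) and (\ref{rec}) hold with $T_a,\phi$ in place of $t_a,p$. Since $y>1$ we have $L/\Lambda\to0$, and so $\phi\to1$ locally uniformly in $(u,v)$.

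Let $q=r^{2y}>0$ and $u=(re^\theta)^y$. The shift $[1]$ is then $\theta\to\theta+i\pi/N$. By Proposition~\ref{fus}, the function $h_a=\ln(T_a/\phi)$ is bounded and holomorphic for $|\im\theta|\le\pi/N$, and real for real $\theta$. Poisson's formula for the strip gives $h_a=\sigma*(h_a^{[1]}+h_a^{[-1]})$. On the real axis, (\ref{Tsys}) says that
\[
h_a^{[1]}+h_a^{[-1]}=(Ih)_a+d+\ln\Big(1+\frac{|\phi^{[a+1]}|^2}{T_{a-1}T_{a+1}}\Big),
\qquad d=\ln\frac{\phi^2}{|\phi^{[1]}|^2}\ge0 .
\]
All these terms are bounded. Put $J_a=\sum_bG_{ab}*d$. It follows that $\chi^L=h-J$ is the bounded solution of (\ref{tba}) with the even, nonnegative source
\[
V_a^L=\ln\frac{\phi^2}{|\phi^{[a+1]}|^2}+(IJ)_a .
\]
With $e^\Theta=\kappa L/r$ we have
\[
d(\theta)=L\,[d_0(\theta-\Theta)+d_0(\theta+\Theta)],\qquad
d_0(\theta)=\ln\frac{\cosh y\theta+1}{\cosh y\theta+\cos\eta}=O(e^{-y|\theta|}).
\]
We now fix
\begin{equation}
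\kappa=\frac2\pi\sin\frac{2\pi}N\ \sum_bm_b\int e^\theta d_0(\theta)\,d\theta . \label{kappa}
\end{equation}
Then (\ref{tail}) and dominated convergence give $J_a\to\varepsilon_ar\cosh\theta$. Hence $V^L_a\to m_ar\cosh\theta$ pointwise, and $\chi^L\to\chi$ by (\ref{stab}). We conclude that for real $\theta$
\begin{equation}
\lim_{L\to\infty}\ln T_a=\varepsilon_ar\cosh\theta+\chi_a(\theta). \label{lim}
\end{equation}

Since $\chi^L$ is even, $T_a$ is invariant under $u\to q/u$. By analytic continuation this holds for all $q\in\Omega$. So $T_a$ is a polynomial in $w=u+v$, with coefficients holomorphic on $\Omega$:
\begin{equation}
T_a(w,q)=g_a\prod_{j=1}^L\frac{w+E_{a,j}}{\Lambda}. \label{prod}
\end{equation}
Each $E_{a,j}$ has the form $z+q/z$, where $-z$ is a zero of $t_a$. Proposition~\ref{fus} therefore gives
\begin{equation}
E_{a,j}\in S(q)\qquad\text{for }q\in\Omega_0. \label{E}
\end{equation}

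\subsection*{The continuum limit at complex coupling}

Let $w>w_0$. The numbers $w+E_{1,j}$ are positive for every real $q>-q_0$. This follows from (\ref{E}) for $q>0$, from Proposition~\ref{roots} for $q<0$, and by continuity for $q=0$. Together with (\ref{E}) it shows that
\[
\ln T_1(w,\cdot)\in\mathcal P,\qquad
-\partial_w\ln T_1(w,\cdot)=-\sum_j(w+E_{1,j})^{-1}\in\mathcal P .
\]
For $0<q\le w_0^2/4$ the first function converges by (\ref{lim}). The second is bounded there, because $\ln T_1$ is increasing and concave in $w$. By Lemma~\ref{pick} both are locally bounded on $\Omega$, uniformly in $L$, and the first converges to an element of $\mathcal P$.

We apply Lemma~\ref{bound} to
\[
\frac{T_1(w+x,q)}{T_1(w,q)}=\prod_j\Big(1+\frac x{w+E_{1,j}}\Big).
\]
It shows that $T_1$ is locally bounded on $\C\times\Omega$, uniformly in $L$. In the variables $(u,v)$ the shifts preserve $q=uv$, and $\phi\to1$. The recursion (\ref{rec}) therefore gives the same bound for every $T_a$.

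By (\ref{lim}) the $T_a$ converge on the set $q>0$, $w>2\sqrt q$, which is a set of uniqueness for holomorphic functions. So they converge locally uniformly on $\C\times\Omega$, to functions $Z_a$ that satisfy (\ref{Z}).

At $q=0$, Eqs.~(\ref{R}) and (\ref{AB}) give $T_1(0,0)=2\cos\alpha$. Then (\ref{rec}) gives $T_a(0,0)=g_a$.

Consider the connected open set of pairs $(w,q)$ with $q\in\Omega_0$ and $-w\notin\overline{S(q)}$. On it no factor in (\ref{prod}) lies in $(-\infty,0]$. By Hurwitz's theorem $Z_a$ has no zeros there, and $\ln Z_a$ is the limit of the sum of the principal logarithms in (\ref{prod}). If $\im w>0$ and $\im q>0$, each factor lies in the upper half-plane. This proves (i).

\subsection*{The impurity free energy}

At $\theta=0$, Eq.~(\ref{Z}) reads $e^{\varepsilon_ar-f_a}=Z_a(2\lambda,\lambda^2)$. This function is holomorphic when $\lambda^2\in\Omega$. It is nonzero for $\re\lambda>0$, since then $2\lambda\in S(\lambda^2)$. It equals $g_a$ at $\lambda=0$, so its logarithm has a convergent Taylor series.

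The function $F(q)=\ln Z_a(2\sqrt q,q)$ is holomorphic on $\Omega_0$ and positive for $q>0$. By (i) it has nonnegative imaginary part for $\im q>0$. Every function with these properties has the form
\[
F(q)=F(0^+)+\gamma q+\int_{(0,\infty)}\frac{q}{t+q}\,d\nu(t),\qquad \gamma\ge0,\quad\nu\ge0
\]
\cite[Theorem 6.2]{SSV}. Here $F(0^+)=\ln g_a$. Also $\gamma=0$, because $F=O(q^{1/2y})$ as $q\to+\infty$. This is (\ref{imp}).

Let $\beta_a=\partial_w\ln Z_a(0,0)$, so that $b_1=-2\beta_a$ and $\beta_0=0$. The limit of (\ref{Tsys}), taken at $v=0$ and to first order in $u$, is
\[
2\cos\eta\;g_a^2\,\beta_a=(g_a^2-1)(\beta_{a-1}+\beta_{a+1}).
\]
Since $g_{a-1}^2+g_{a+1}^2-2=2\cos\eta\,g_a^2$, the solution is proportional to $g_a^2-1$. By (\ref{prod}), $\ln Z_1(w,0)$ is nondecreasing and concave for $w\ge0$. Letting $q\downarrow0$ in (\ref{Z}) shows that it is at least $\varepsilon_1w^{1/y}/2$. It is therefore not constant, and $\beta_1>0$. This proves (ii).

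\subsection*{The bulk scaling function}

Fix $r>0$ and let $\theta\to\infty$ in (\ref{Z}). By (\ref{tail}) and dominated convergence,
\[
\chi_1(\theta)=\frac{\pi\sin(\pi/N)}{3}\,\frac{c(r)}{re^\theta}+o(e^{-\theta}).
\]
Since $y>1$, we also have $w^{1/y}=re^\theta+o(e^{-\theta})$. So the function $\tilde c$ defined by the first equation in (\ref{bulk}) satisfies
\[
\tilde c(q)=\lim_{w\to\infty}\frac{3\,w^{1/y}}{\pi\sin(\pi/N)}
\Big[\ln Z_1(w,q)-\frac{\varepsilon_1}2\,w^{1/y}\Big],\qquad q>0 .
\]
For each $w>w_0$ the function under the limit belongs to $\mathcal P$. By Lemma~\ref{pick}, so does $\tilde c$.

From $\mathcal L_a\le e^{-m_ar\cosh\theta}$ we see that $c(r)\to0$ as $r\to\infty$. Thus $\tilde c(q)$ grows like $q^{1/y}$, which is unbounded but $o(q)$. In the representation (\ref{nev}) with $q_1=0$, the linear term must vanish and the measure cannot have finite support. This gives (\ref{bulk}), and hence
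\begin{equation}
\tilde c(q)=c(0)+\sum_{k\ge1}(-1)^{k-1}\mu_k\,q^k,\qquad \mu_k=\int t^{-k}\,d\mu(t)>0. \label{mom}
\end{equation}
The radius of convergence is $q_*$, and by Pringsheim's theorem the point $q=-q_*$ is singular. This completes the proof of Theorem~\ref{main}.

\section{Comments}

The theorem has several direct consequences for the ultraviolet expansions. By (\ref{mom}) the bulk coefficients alternate in sign to all orders. They are, up to these signs, the moments of a measure with infinite support. So all the Hankel determinants $\det(\mu_{k+i+j})_{i,j=0}^{M}$ with $k\ge1$ are positive, and the ratios $\mu_k/\mu_{k+1}$ decrease strictly to $q_*$. Any two consecutive coefficients give an upper bound on the radius of convergence.

The function $(\tilde c(q)-c(0))/q$ is a Stieltjes function that is analytic at the origin. By the classical theory of such functions \cite[Chapter 5]{BG}, the Pad\'e approximants of (\ref{mom}) satisfy
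\[
[M/M](q)\ \le\ \tilde c(q)\ \le\ [M+1/M](q)\qquad\text{for all }q>0 .
\]
Both sequences converge to $\tilde c$, locally uniformly on $\C\setminus(-\infty,-q_*]$. For $N=3$, the function $c(r)/2$ is the scaling function of the Lee--Yang model, and these statements apply to the coefficients computed in \cite{TA}. They also show that the ground state, continued from real $r$ within the sector $|\arg r|<5\pi/12$, meets no singularity, in agreement with the numerical picture of \cite{DT}.

For the impurity, (\ref{imp}) gives an infinite family of inequalities,
\[
(-1)^k\Big(\frac{d}{d(r^{2y})}\Big)^k\big[f_a(r)-\varepsilon_ar\big]>0,\qquad k\ge1,\quad r>0 .
\]
The series itself can be summed as follows. The substitution $\lambda=2\sqrt{q_0}\,z/(1-z^2)$ maps the unit disc onto the domain of part (ii). The Taylor series in $z$ of $e^{\varepsilon_ar-f_a}$, whose $k$-th coefficient is fixed by $b_1,\dots,b_k$, therefore converges at every temperature.

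Part (ii) also proves the exponent $y$ that was measured in \cite{MA}. The dependence of $b_1$ on $s'$ is of the kind familiar from the linearized T-system \cite{HIS}. It gives, for instance, $b(2,1)/b(2,\frac12)=3/2$, which agrees with the entries $-0.5436$ and $-0.3624$ in Table 2 of \cite{MA}. The case $s=1$, which we have excluded, has a logarithmic term and was solved explicitly there.

Two questions remain open. We have proved that the half-plane is maximal for $c(r)$, but not for each $f_a$ separately. We have also not determined the type of the singularity at $-q_*$, which numerically is a square root for $N=3$ \cite{DT,TA}.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we study the iteration at real $q$. For real $x$ let
\[
\vartheta(x)=-\arg(1-e^{2i\eta}x),\qquad \psi(x)=\arg(1+e^{i\eta}x),
\]
with the continuous branches that vanish at $0$. Both have positive derivative. Their ranges are $(-2\eta,\pi-2\eta)$ and $(\eta-\pi,\eta)$, and $\vartheta(1)=\pi/2-\eta$. There is a constant $C$ such that $|\vartheta(x)|,|\psi(x)|\le C|x|$ for all $x$, and $\vartheta(x)\ge x/C$ on $[0,1]$.

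For a positive vector $A=(A_1,\dots,A_n)$ put
\[
F_A(x)=L\,\psi(x/\Lambda)+\sum_{l=1}^n\vartheta(x/A_l).
\]
This function increases from $-2n\pi$ to $n\pi$ and vanishes at $0$. If $P$ has the form (\ref{AB}), then for real $u\neq0$ the polynomial $R_P$ is a nonvanishing smooth factor times $\cos[F_A(u)-F_B(q/u)-\alpha]$. For integer $j$ we consider
\begin{equation}
\begin{aligned}
F_A(x)-F_B(q/x)&=(j-\tfrac12)\pi+\alpha,\\
F_B(x)-F_A(q/x)&=(j-\tfrac12)\pi-\alpha .
\end{aligned}\label{count}
\end{equation}
For $q\ne0$, a solution of the first equation gives a zero $u=x$ of $R_P$. A solution of the second gives a zero $u=q/x$.

\medskip\noindent{\em A lower barrier.} Let $\rho=\kappa^y/(2C^2)$ and, for a small $\xi>0$,
\[
x_j=\rho\,\xi^{N+1-j}\quad(j\le N),\qquad x_j=\rho\,(j-N)^y\quad(j>N).
\]
We claim that $\xi$ can be chosen independently of $n$ so that $X=(x_1,\dots,x_n)$ satisfies
\begin{equation}
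F_X(x_j)\le(j-\tfrac12)\pi-\tfrac32\alpha,\qquad 1\le j\le n. \label{bar}
\end{equation}

For $j\le N$, the terms with $l\le j$ contribute at most $(j-\frac12)(\pi-2\eta)\le(j-\frac12)\pi-2\alpha$. The remaining terms are $O(\xi)$ uniformly in $n$, since $y>1$. This fixes $\xi$.

For $j=N+k$ with $k\ge1$, the terms with $l\le N$ contribute at most $N(\pi-2\eta)$. The terms with $l>N$ are the first $n-N$ terms of the series
\[
\sum_{l\ge1}\vartheta\big((k/l)^y\big)\le k\int_0^\infty\vartheta(t^{-y})\,dt
=k\int_0^\infty\frac{x^{-1/y}\sin2\eta\;dx}{1-2x\cos2\eta+x^2}.
\]
The last integral equals $\pi\sin\frac{\pi-2\eta}{y}\big/\sin\frac\pi y=\pi$. The unused terms with $n<l\le2n$ add up to at least $k^yL^{1-y}/(2C)$. By the choice of $\rho$, this is at least $L\psi(x_j/\Lambda)$. Hence $F_X(x_j)\le\pi j-2N\eta$. Since $2N\eta>2\pi$, (\ref{bar}) follows.

\medskip\noindent{\em The iteration.} Let $A,B\ge X$ componentwise. Because $\sum1/x_l<\infty$, there is a constant $C_1$, independent of $L$, such that $|F_A(x)|,|F_B(x)|\le C_1|x|$. We set
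\[
q_0=\frac{\alpha x_1}{2C_1},\qquad w_0=x_1 .
\]
Let $q>-q_0$ and $1\le j\le n$. By (\ref{bar}), both left sides of (\ref{count}) are less than $(j-\frac12)\pi-\alpha$ at $x=x_j$. They tend to $n\pi$ as $x\to\infty$. So the two equations have solutions $\widehat A_j>x_j$ and $\widehat B_j>x_j$ respectively.

For $q\ge0$ the left sides have positive derivative, so these solutions are unique and nondegenerate. For $q>0$ the numbers $\widehat A_j$ and $q/\widehat B_j$ are $L$ distinct positive zeros of $R_P$. They are therefore the zeros of $\widehat P$.

For $q<0$ the left sides tend to $2n\pi$ as $x\downarrow0$. Each equation then also has a solution in $(0,x_1)$ for every $j=1,\dots,2n$. Altogether we have found $6n=\deg R_P$ distinct real zeros of $R_P$. So there are no others, and all are simple. In particular $\widehat A_j$ and $\widehat B_j$ are again nondegenerate, and unique in $(x_1,\infty)$.

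By the implicit function theorem and induction, the iterates starting from $A=B=X$ are real-analytic on $(-q_0,\infty)$.

\medskip\noindent{\em Convergence.} Let $-q_0<q\le0$. For $x>0$ the left sides of (\ref{count}) are nonincreasing in every $A_l$ and $B_l$. So the map $(A,B)\mapsto(\widehat A,\widehat B)$ preserves order, and the iterates increase.

To bound them, take $Y=(K,K^2,\dots,K^n)$. As $K\to\infty$ at fixed $L$,
\[
F_Y(K^j)\to L\eta+(j-\tfrac12)(\pi-2\eta)\ge(j-\tfrac12)\pi+2\alpha .
\]
The terms $-F_A(q/x)$ and $-F_B(q/x)$ are nonnegative. Thus, for large $K$, the inequalities $A,B\le Y$ imply $\widehat A,\widehat B\le Y$. The iterates therefore converge to a fixed point.

At the fixed point and for $q<0$, the zeros of $R_P/P$ are those that come from solutions $x\in(0,x_1)$ of (\ref{count}). They are real and satisfy $u+q/u=x+q/x<w_0$, as stated in Proposition~\ref{roots}.

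\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Here we prove the two compactness statements used above. By Nevanlinna's theorem \cite{DO}, for any real $q_1>-q_0$, every $F\in\mathcal P$ can be written as
\begin{equation}
F(q)=F(q_1)+(q-q_1)\Big[\gamma+\int_{[q_0,\infty)}\frac{d\tilde\mu(t)}{(t+q)(t+q_1)}\Big],
\qquad \gamma\ge0,\quad\tilde\mu\ge0. \label{nev}
\end{equation}

\begin{lemma}\label{pick}
A family in $\mathcal P$ that is bounded at two points of $(-q_0,\infty)$ is locally bounded on $\Omega$. A sequence in $\mathcal P$ that converges on a subinterval converges locally uniformly on $\Omega$ to an element of $\mathcal P$.
\end{lemma}

\begin{proof}
Let the two points be $q_1$ and $q_2$. For $q$ in a compact subset of $\Omega$ and $t\ge q_0$, the ratio $(t+q_2)/|t+q|$ is bounded. So (\ref{nev}) bounds $|F(q)-F(q_1)|$ by a constant times $|F(q_2)-F(q_1)|$. The second claim follows from Vitali's theorem.
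\end{proof}

\begin{lemma}\label{bound}
Consider a family of polynomials $\prod_j(1+x\zeta_j)$ in $x$, of arbitrary degrees, with coefficients holomorphic in $q\in\Omega$. Suppose that for non-real $q$ the $\zeta_j$ lie in a sector with vertex $0$ and opening $|\arg q|$. If $\sum_j\zeta_j$ is locally bounded on $\Omega$, uniformly over the family, then the family is locally bounded on $\C\times\Omega$.
\end{lemma}

\begin{proof}
For non-real $q$,
\[
\sum_j|\zeta_j|\le\frac{|\sum_j\zeta_j|}{\cos(\frac12\arg q)}\le\frac{2|q|}{|\im q|}\,\Big|\sum_j\zeta_j\Big| .
\]
The coefficient $e_k$ of $x^k$ satisfies $|e_k|\le(\sum|\zeta_j|)^k/k!$. This proves the claim away from the real axis.

Now take a closed disc $|q-q_1|\le\delta$ in $\Omega$ with real centre. On its boundary, the function $W(q)=(q-q_1)^2-\delta^2$ has modulus $2\delta|\im q|$. So $|W^ke_k|\le C_2^k/k!$ on the boundary, with $C_2$ independent of $k$ and of the member of the family. By the maximum principle the same bound holds inside. For $|q-q_1|\le\delta/2$ we have $|W|\ge3\delta^2/4$, and the polynomials are bounded there by $\exp(4C_2|x|/3\delta^2)$.
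\end{proof}

\begin{thebibliography}{99}
\bibitem{TV} A.M. Tsvelick, Nucl. Phys. B305 (1988) 675.
\bibitem{MA} M.J. Martins, {\em On the parafermionic scattering of an integrable Heisenberg model with impurity}, preprint UFSCARF-TH-94-4 (February 1994).
\bibitem{ZA2} Al.B. Zamolodchikov, Phys. Lett. B253 (1991) 391.
\bibitem{ZA} Al.B. Zamolodchikov, Nucl. Phys. B342 (1990) 695.
\bibitem{KM} T.R. Klassen and E. Melzer, Nucl. Phys. B350 (1991) 635.
\bibitem{HIS} Y. Hatsuda, K. Ito, K. Sakai and Y. Satoh, arXiv:1102.2477; Y. Hatsuda, K. Ito and Y. Satoh, arXiv:1109.5564.
\bibitem{LZ} S.L. Lukyanov and A.B. Zamolodchikov, arXiv:1003.5333.
\bibitem{TA} R. Tateo, {\em Ultraviolet coefficients from a cubic differential equation: the scaling Lee--Yang model}, arXiv:2612.17556.
\bibitem{HR} L. Hilfiker and I. Runkel, {\em Existence and uniqueness of solutions to Y-systems and TBA equations}, arXiv:1708.00001.
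\bibitem{YZ} V.P. Yurov and Al.B. Zamolodchikov, Int. J. Mod. Phys. A5 (1990) 3221.
\bibitem{DT} P. Dorey and R. Tateo, {\em Excited states by analytic continuation of TBA equations}, hep-th/9607167.
\bibitem{DT2} P. Dorey and R. Tateo, {\em Excited states in some simple perturbed conformal field theories}, hep-th/9706140.
\bibitem{LY} T.D. Lee and C.N. Yang, Phys. Rev. 87 (1952) 410.
\bibitem{LMSW} J.J. Loeffel, A. Martin, B. Simon and A.S. Wightman, Phys. Lett. B30 (1969) 656.
\bibitem{DV} C. Destri and H.J. de Vega, Nucl. Phys. B290 (1987) 363.
\bibitem{KNS} A. Kuniba, T. Nakanishi and J. Suzuki, {\em T-systems and Y-systems in integrable systems}, arXiv:1010.1344.
\bibitem{VO} A. Voros, J. Phys. A27 (1994) 4653.
\bibitem{AV} A. Avila, Commun. Math. Phys. 249 (2004) 305.
\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, J. Phys. A34 (2001) 5679.
\bibitem{SH} K.C. Shin, J. Math. Phys. 46 (2005) 082110.
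\bibitem{ER} A. Eremenko, {\em Entire functions, PT-symmetry and Voros's quantization scheme}, arXiv:1510.02504.
\bibitem{SSV} R.L. Schilling, R. Song and Z. Vondra\v cek, {\em Bernstein Functions}, 2nd ed., De Gruyter (2012).
\bibitem{BG} G.A. Baker and P. Graves-Morris, {\em Pad\'e Approximants}, 2nd ed., Cambridge University Press (1996).
\bibitem{DO} W.F. Donoghue, {\em Monotone Matrix Functions and Analytic Continuation}, Springer (1974).
\end{thebibliography}

\end{document}
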